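\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand*\dd{\mathop{}\!\mathrm{d}}
\newcommand{\step}[2]{\medskip\noindent$\diamond$ {\sc Step #1.} {\it #2}\par\nopagebreak\smallskip\noindent}
\newcommand{\MPs}{\textup{(MP$^*$)}}
\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}
\DeclareMathOperator{\dv}{div}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[theo]{Remark}
\newtheorem{example}[theo]{Example}
\newtheorem{definition}[theo]{Definition}
\numberwithin{equation}{section}

\title[A short proof of monokineticity]{A short proof of monokineticity\\ for strongly singular alignment}
\author{Claude}
\date{Autonomous unpublished manuscript}
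\subjclass[2020]{35Q70, 35Q83, 35D30}
\keywords{Cucker-Smale model, monokinetic measures, singular communication, Euler-alignment system, mean-field limit}

\begin{document}

\begin{abstract}
We give a short proof of the monokineticity theorem of Fabisiak and Peszek for kinetic measures whose dissipation, singular of order $\alpha\geq d$, is finite. The theorem needs a correction, since a motionless atom carrying two velocities satisfies its hypotheses and violates its conclusion. Away from the atoms of the density we obtain the conclusion from the dissipation bound alone, by counting cubes. On the atoms we obtain it from a single condition, which is weaker than the inequality used in the original argument. Every weak solution of the strongly singular kinetic Cucker-Smale equation satisfies this condition and is therefore monokinetic. We also recover the mean-field limit to the fractional Euler-alignment system for $\alpha\in[d,2]$, and at $\alpha=2$ we remove the assumption that the limit has no atoms.
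\end{abstract}

\maketitle

\section{Introduction}

In the Cucker-Smale (CS) model \cite{CS} each member of a group steers its velocity towards the velocities of the others, with a strength that depends on distance. If this strength blows up at distance zero, as in \cite{HL}, the dynamics depends on the order of the singularity. A sufficiently weak one still allows a kinetic mean-field limit \cite{MP}, while a strong one prevents collisions \cite{CCMP}. {\sc Fabisiak and Peszek} \cite{FP} discovered that a strong singularity also permits only one velocity at each point of space.

The particle system in question is
\begin{equation}\label{micro}
\dot x_i=v_i,\qquad \dot v_i=\frac1N\sum_{j\neq i}\frac{v_j-v_i}{|x_i-x_j|^\alpha},\qquad i=1,\dots,N,
\end{equation}
with $x_i,v_i\in\R^d$ and $\alpha\geq d$. Its kinetic counterpart reads
\begin{equation}\label{meso}
\partial_t\mu+v\cdot\nabla_x\mu+\dv_v(F(\mu)\mu)=0,\qquad
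F(\mu)(t,x,v)=\int\frac{v'-v}{|x-x'|^\alpha}\dd\mu_t(x',v').
\end{equation}

Our aim is a short proof of the main theorem of \cite{FP}, which is an abstract criterion for monokineticity. We stress at the outset that \emph{this theorem is false as stated}, so it cannot be reproved verbatim. We prove the part that is true under the stated hypotheses, repair the hypothesis responsible for the rest, and then derive the two applications given in \cite{FP}. All references to \cite{FP} are to its arXiv version.

\subsection{Monokineticity}
Let $\mu=\{\mu_t\}_{t\in[0,T]}$ be a Borel family of probability measures on $\R^{2d}$. We always assume that it is \emph{uniformly compactly supported}: all $\mu_t$ are supported in one compact set $K$, on which $|v|\leq M$. Disintegrating $\mu_t$ over its $x$-marginal $\rho_t$, we write
\begin{equation}\label{local}
\mu_t(x,v)=\sigma_{t,x}(v)\otimes\rho_t(x),\qquad u(t,x):=\int v\dd\sigma_{t,x}(v).
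\end{equation}
The family is \emph{monokinetic} if $\sigma_{t,x}=\delta_{u(t,x)}$ for a.a.\ $t$ and $\rho_t$-a.a.\ $x$. Put
\[
D^\alpha[\mu_t]:=\int_{\{x\neq x'\}}\frac{|v-v'|^{\alpha+2}}{|x-x'|^\alpha}\dd[\mu_t\otimes\mu_t],
\qquad T^{t_0,t}(x,v):=(x-(t-t_0)v,v).
\]

{\sc Jabin and Rey} \cite[Proposition 2.1]{JR} deduced monokineticity from a bound on such a functional, for solutions of a one-dimensional kinetic equation. Theorem 1.1 of \cite{FP}, quoted also in \cite{CFP}, asserts that in any dimension $\mu$ is monokinetic if $\int_0^TD^\alpha[\mu_t]\dd t<\infty$ for some $\alpha\geq d$ and the following two conditions hold.
\begin{description}
\item[(MP)] $\rho_t\big(\overline C+(t-t_0)\overline{B(M)}\big)\geq\rho_{t_0}(C)$ for all $C\subset\R^d$ and $t_0\leq t$.
\item[(SF)] For some set $A\subset[0,T]$ of full measure, all $t_0\in A$ and all $0\leq\phi\in C_c^\infty(\R^d)$, the $x$-marginal of $\phi(v)\,T^{t_0,t}_\#\mu_t$ tends narrowly to that of $\phi(v)\mu_{t_0}$ as $A\ni t\to t_0$.
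\end{description}

\begin{example}\label{counter}
Let $\mu_t=\delta_0(x)\otimes\sigma(v)$ for all $t$, where $\sigma=\frac12(\delta_e+\delta_{-e})$ and $e\neq0$. Then $D^\alpha[\mu_t]=0$, because $\mu_t\otimes\mu_t$ is concentrated on $\{x=x'\}$. Condition (MP) holds because $\rho_t=\delta_0$ is constant. Condition (SF) holds because $t\mapsto\int\xi(-(t-t_0)v)\phi(v)\dd\sigma(v)$ is continuous for every continuous $\xi$. Yet $\mu$ is not monokinetic. The same is true for any compactly supported $\sigma$ other than a Dirac mass.
\end{example}

The gap is in Step 3 of the proof in \cite{FP}. There (MP) serves only to obtain the inequality
\begin{equation}\label{used}
T^{t_0,t}_\#\mu_t\big(\{x_0\}\times\overline{B(M)}\big)\geq\rho_{t_0}(\{x_0\}).
\end{equation}
To this end the preimage of $\{x_0\}\times\overline{B(M)}$ under $T^{t_0,t}$ is identified with a product of two balls, whereas it is the graph $\{(x_0+(t-t_0)v,v):|v|\leq M\}$. As the example shows, neither (MP) nor (SF) says that mass moves with the velocity $v$ attached to it. One cannot usefully assume \eqref{used} itself, since it fails for accelerating particles. We assume its first-order version, in place of both (MP) and (SF).
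\begin{description}
\item[(MP$^*$) Mass preserving along the flow] There is a set $A\subset[0,T)$ of full measure such that for all $t_0\in A$, $x_0\in\R^d$ and $\epsilon>0$,
\[
\liminf_{h\downarrow0,\ t_0+h\in A}\mu_{t_0+h}(S_h)\geq\rho_{t_0}(\{x_0\}),\qquad
S_h:=\{(x,v):|x-x_0-hv|\leq\epsilon h\}.
\]
\end{description}

\begin{theo}\label{main1}
Let $\alpha\geq d$, and let $\{\mu_t\}_{t\in[0,T]}$ be a uniformly compactly supported family of probability measures on $\R^{2d}$ with $D^\alpha[\mu_t]<\infty$ for a.a.\ $t$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item For a.a.\ $t$, the measure $\sigma_{t,x}$ is a Dirac mass for $\rho_t$-a.a.\ $x$ that is not an atom of $\rho_t$.
\item If \MPs\ holds, then $\mu$ is monokinetic.
\end{enumerate}
\end{theo}

\begin{rem}[Strength of the statement]
By Example \ref{counter}, the hypotheses of \cite[Theorem 1.1]{FP} leave the velocity distribution at an atom arbitrary, so (i) cannot be extended to atoms under those hypotheses. Inequality \eqref{used} implies \MPs, so (ii) contains everything that the original argument gives once \eqref{used} is granted. One could instead repair the statement by including the diagonal in $D^\alpha$, with integrand $+\infty$ where $x=x'$ and $v\neq v'$. Then atoms are monokinetic by assumption, and (i) completes the proof. In no case do we need (SF), or integrability of $D^\alpha[\mu_t]$ in time.
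\end{rem}

\begin{rem}[Origin of the ideas]
The separate treatment of atoms and the use of Jensen's inequality come from \cite{JR}. We take from \cite{FP} the picture of an atom which splits and thereby dissipates too much, and the use of test functions that are constant along free transport. For (i), the proof in \cite{FP} convolves with a regularised kernel and applies the differentiation theory of measures, separately for $\alpha>d$ and $\alpha=d$. We reduce (i) to the classical fact that no nonzero measure on $\R^d$ has finite Riesz $d$-energy (see \cite[Chapter 8]{Mat}), whose proof takes one line. Condition (SF) is replaced by a countability argument going back to {\sc Young} \cite{Y}.
\end{rem}

\subsection{Kinetic solutions and the Euler-alignment system}
For monokinetic $\mu$, the first two velocity moments of \eqref{meso} form the fractional Euler-alignment system
\begin{equation}\label{macro}
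\begin{cases}
\partial_t\rho+\dv_x(\rho u)=0,\\[2pt]
\partial_t(\rho u)+\dv_x(\rho u\otimes u)=\rho\displaystyle\int\frac{u(t,x')-u(t,x)}{|x-x'|^\alpha}\dd\rho_t(x').
\end{cases}
\end{equation}
For regular weights this closure is obtained in a hydrodynamic limit, see {\sc Figalli and Kang} \cite{FK}. The point of \cite[Theorem 1.4]{FP} is that for $\alpha\geq d$ it is automatic. The corrected criterion is strong enough to prove this.

\begin{theo}\label{main2}
Let $\alpha\geq d$. Every weak solution $\mu$ of \eqref{meso}, in the sense of Definition \ref{defkin}, satisfies \MPs\ and is monokinetic. The pair $(\rho,u)$ from \eqref{local} is a weak solution of \eqref{macro} in the sense of Definition \ref{defeul}, and it is dissipative if $\mu_0$ is monokinetic.
\end{theo}

\begin{rem}
The last proviso is absent from \cite{FP}. The kinetic equation gives an energy equality starting from $\int|v|^2\dd\mu_0$, and this equals $\int|u(0,x)|^2\dd\rho_0$ only for monokinetic $\mu_0$. Dropping the proviso thus amounts to showing that no solution starts from other data. That is not proved in \cite{FP}, and we do not settle it.
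\end{rem}

\subsection{From particles to the Euler-alignment system}
The second application is the mean-field limit. It uses only part (i) of Theorem \ref{main1}, because the dissipation bound for particles passes to the limit together with the diagonal.

\begin{theo}\label{main3}
Let $d\in\{1,2\}$, $\alpha\in[d,2]$ and $T>0$. Let $\rho_0$ be a compactly supported probability measure on $\R^d$ and let $u_0\in L^\infty(\rho_0;\R^d)$. There is a sequence of atomic solutions $\mu^N$ of \eqref{meso} and a monokinetic family $\mu$ such that $\mu^N_t\rightharpoonup\mu_t$ for every $t\in[0,T]$, and such that $(\rho,u)$ is a dissipative weak solution of \eqref{macro} with data $(\rho_0,u_0)$.
\end{theo}

At $\alpha=2$, which is the only admissible value for $d=2$, \cite[Theorem 1.7]{FP} assumes in addition that $\rho_t$ has no atoms for a.a.\ $t$. So does the extension to nonlinear couplings by {\sc Choi, Fabisiak and Peszek} \cite{CFP}, in its critical case. The obstruction is a diagonal defect of the kind studied by {\sc Poupaud} \cite{Pou}. We show that the defect vanishes, using a test function modelled on the interaction functionals of {\sc Bony} \cite{Bony} and on the interaction Morawetz identity \cite{CKSTT}. To our knowledge the unconditional statement is new.

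\medskip
Section \ref{sec:prelim} fixes the notions of solution. Section \ref{sec:mono} proves Theorems \ref{main1} and \ref{main2}; the proof of Theorem \ref{main1} uses nothing from the other sections. Sections \ref{sec:comp} and \ref{sec:mf} prove Theorem \ref{main3}.

\subsection*{Notation}
The symbol $\rightharpoonup$ denotes narrow convergence, that is, convergence against bounded continuous functions. With this topology the set $\mathcal P(K)$ of probability measures on a compact set $K$ is compact and metrizable. We write $\Delta=\{x=x'\}$, and $g'$ for a function $g$ evaluated at the primed variables. The ball of radius $r$ about the origin is $B(r)$. We fix $\chi\in C_c^\infty(B(1))$ with $0\leq\chi\leq1$ and $\chi=1$ near the origin. Finally, $a\lesssim b$ means $a\leq Cb$ with $C$ independent of the parameters being sent to a limit.

\section{Preliminaries}\label{sec:prelim}

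\subsection{The particle system}
The only result on the CS model that we quote is the following. It is needed for Theorem \ref{main3} alone.

\begin{theo}[\cite{CCMP}]\label{particles}
If $\alpha\geq1$ and the initial positions are pairwise distinct, then \eqref{micro} has a unique global smooth solution, and the positions remain pairwise distinct.
\end{theo}

The maximal speed does not increase, since $v_i\cdot\dot v_i\leq0$ whenever $|v_i|$ is maximal. The family of empirical measures $\mu^N_t=\frac1N\sum_i\delta_{(x_i(t),v_i(t))}$ of such a solution is called an \emph{atomic solution}.

\subsection{The kinetic equation}
For a vector field $g$ let
\[
\A[\mu_t](g):=\frac12\int_{\R^{4d}\setminus\Delta}\frac{(g-g')\cdot(v-v')}{|x-x'|^\alpha}\dd[\mu_t\otimes\mu_t].
\]
The energy and its dissipation rate are $E[\mu_t]:=\int|v|^2\dd\mu_t$ and $D[\mu_t]:=\A[\mu_t](2v)$. Note that
\begin{equation}\label{DD}
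D^\alpha[\mu_t]\leq(2M)^\alpha D[\mu_t].
\end{equation}

\begin{definition}[{\cite[Definition 2.6]{FP}}]\label{defkin}
A narrowly continuous, uniformly compactly supported family $\mu$ is a \emph{weak solution} of \eqref{meso} if
\begin{equation}\label{weakkin}
\int\phi(0,\cdot)\dd\mu_0+\int_0^T\!\!\int(\partial_t\phi+v\cdot\nabla_x\phi)\dd\mu_t\dd t=\int_0^T\A[\mu_t](\nabla_v\phi)\dd t
\end{equation}
for every $\phi\in C^1([0,T]\times\R^{2d})$ that vanishes near $t=T$ and has locally Lipschitz $\nabla_v\phi$. It is part of the definition that the integrand on the right is integrable with respect to $[\mu_t\otimes\mu_t]\dd t$.
\end{definition}

Here and in Definition \ref{defeul} the singular term has the sign dictated by \eqref{micro}. It is printed with the opposite sign in \cite{FP}, which makes no difference to the proof of monokineticity.

Cutting off in time and using narrow continuity, we get for smooth $\phi$ and $0\leq s<t<T$
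\begin{equation}\label{integrated}
\int\phi(t,\cdot)\dd\mu_t-\int\phi(s,\cdot)\dd\mu_s
=\int_s^t\!\!\int(\partial_\tau\phi+v\cdot\nabla_x\phi)\dd\mu_\tau\dd\tau-\int_s^t\A[\mu_\tau](\nabla_v\phi)\dd\tau.
\end{equation}
The choice $\phi=|v|^2$ gives the energy equality
\begin{equation}\label{energy}
\int_0^tD[\mu_s]\dd s=E[\mu_0]-E[\mu_t].
\end{equation}
Atomic solutions satisfy \eqref{weakkin}--\eqref{energy}, up to and including $t=T$. To see this, differentiate along trajectories and symmetrise the double sum.

\subsection{The Euler-alignment system}
\begin{definition}\label{defeul}
Let $\rho_t$ be a narrowly continuous, uniformly compactly supported family of probability measures on $\R^d$, and let $u$ be a bounded Borel vector field. The pair $(\rho,u)$ is a \emph{weak solution} of \eqref{macro} with data $(\rho_0,u_0)$ if
\begin{gather*}
\int\xi(0,\cdot)\dd\rho_0+\int_0^T\!\!\int(\partial_t\xi+u\cdot\nabla\xi)\dd\rho_t\dd t=0,\\
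\int u_0\cdot\phi(0,\cdot)\dd\rho_0+\int_0^T\!\!\int u\cdot\big(\partial_t\phi+(u\cdot\nabla)\phi\big)\dd\rho_t\dd t
=\frac12\int_0^T\!\!\int_{\R^{2d}\setminus\Delta}\frac{(\phi-\phi')\cdot(u-u')}{|x-x'|^\alpha}\dd[\rho_t\otimes\rho_t]\dd t
\end{gather*}
for all $C^1$ functions $\xi(t,x)$ and $C^1$ vector fields $\phi(t,x)$ vanishing near $t=T$. It is \emph{dissipative} if for a.a.\ $t$
\[
\int_0^t\!\!\int_{\R^{2d}\setminus\Delta}\frac{|u-u'|^2}{|x-x'|^\alpha}\dd[\rho_s\otimes\rho_s]\dd s\leq\int|u_0|^2\dd\rho_0-\int|u(t,\cdot)|^2\dd\rho_t.
\]
\end{definition}

The solutions of \cite[Definition 2.10]{FP} are the dissipative ones.

\section{Proof of monokineticity}\label{sec:mono}

\begin{proof}[Proof of Theorem \ref{main1}]
The two steps prove (i) and (ii), respectively.

\step{1}{Away from the atoms.}
Fix $t$ with $D^\alpha[\mu_t]<\infty$ and drop it from the notation. Let $\theta(x)=\int|v-u(x)|^2\dd\sigma_x(v)$ be the variance of $\sigma_x$. The mean minimises the mean square distance, so Jensen's inequality gives
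\[
\int|v-v'|^{\alpha+2}\dd\sigma_x(v)\geq\theta(x)^{1+\alpha/2}\qquad\text{for every }v'.
\]
Fix $\delta>0$ and let $\nu$ be the restriction of $\rho$ to $\{x:\theta(x)\geq\delta,\ \rho(\{x\})=0\}$. Since $\nu$ has no atoms, $[\nu\otimes\nu](\Delta)=0$. Hence
\[
\int\frac{\dd[\nu\otimes\nu]}{|x-x'|^\alpha}\leq\delta^{-1-\alpha/2}D^\alpha[\mu]<\infty.
\]
For $0<r\leq1$ cover the support of $\rho$ by $n\lesssim r^{-d}$ disjoint cubes $Q_j$ of diameter $r$. By the Cauchy-Schwarz inequality, and since $\alpha\geq d$,
\[
\nu(\R^d)^2\leq n\sum_j\nu(Q_j)^2\lesssim r^{\alpha-d}\int_{\{0<|x-x'|\leq r\}}\frac{\dd[\nu\otimes\nu]}{|x-x'|^\alpha}\xrightarrow{r\to0}0.
\]
So $\nu=0$ for every $\delta>0$, which is (i).

\step{2}{At the atoms.}
Remove a null set from the set $A$ in \MPs, so that $g(t):=(\mu_t,D^\alpha[\mu_t])$ maps $A$ into the separable metric space $\mathcal P(K)\times\R$. For all but countably many $t_0\in A$ there are $h_n\downarrow0$ with
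\begin{equation}\label{young}
t_0+h_n\in A,\qquad g(t_0+h_n)\to g(t_0).
\end{equation}
Indeed, if this fails at $t_0$, then $t_0$ is isolated from the right in $g^{-1}(U)$ for some member $U$ of a fixed countable base, and a subset of $\R$ has only countably many such points.

Fix $t_0$ satisfying \eqref{young}, an atom $x_0$ of $\rho_{t_0}$, and $\epsilon>0$. Let $\nu_n$ be the restriction of $\mu_{t_0+h_n}$ to $S_{h_n}$. Along a subsequence, $\nu_n\rightharpoonup\nu$. The limit is at most $\mu_{t_0}$, it is concentrated on $\{x=x_0\}$, and by \MPs\ its mass is at least $\rho_{t_0}(\{x_0\})$. Therefore
\[
\nu=\rho_{t_0}(\{x_0\})\,\delta_{x_0}(x)\otimes\sigma_{t_0,x_0}(v).
\]
Any two points of $S_h$ satisfy $|x-x'-h(v-v')|\leq2\epsilon h$. If $|v-v'|>2\epsilon$, this forces $0<|x-x'|\leq2h|v-v'|$. Consequently
\[
\int\big(|v-v'|-2\epsilon\big)_+^2\dd[\nu_n\otimes\nu_n]\leq(2h_n)^\alpha D^\alpha[\mu_{t_0+h_n}]\xrightarrow{n\to\infty}0.
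\]
Thus the support of $\sigma_{t_0,x_0}$ has diameter at most $2\epsilon$. As $\epsilon$ is arbitrary, $\sigma_{t_0,x_0}$ is a Dirac mass. Together with (i), this proves (ii).
\end{proof}

For solutions of the kinetic equation, \MPs\ follows from a single test function.

\begin{proof}[Proof of Theorem \ref{main2}]
For $0<r\leq\infty$ set
\[
G_r(t):=\int_{\R^{4d}\setminus\Delta}\frac{\min\{r,|x-x'|\}\,|v-v'|}{|x-x'|^\alpha}\dd[\mu_t\otimes\mu_t].
\]
Apply the integrability requirement of Definition \ref{defkin} to $|v|^2$ and to the products $x_jv_i$, cut off in time. It shows that $D[\mu_t]$ and $G_\infty(t)$ belong to $L^1_{\rm loc}([0,T))$. Let $A$ consist of those $t_0\in(0,T)$ with $G_\infty(t_0)<\infty$ that are Lebesgue points of every $G_{1/k}$, $k\in\mathbb N$. This set has full measure, and $G_{1/k}(t_0)\to0$ for $t_0\in A$ by dominated convergence.

Fix $t_0\in A$, $x_0\in\R^d$ and $\epsilon>0$. For $0<h<T-t_0$ let
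\[
\phi(t,x,v):=\chi\Big(\frac{x-x_0-(t-t_0)v}{\epsilon h}\Big).
\]
Then $\partial_t\phi+v\cdot\nabla_x\phi=0$. For $t\in[t_0,t_0+h]$, since $\nabla\chi$ is bounded and Lipschitz,
\[
|\nabla_v\phi-\nabla_v\phi'|\leq C_\epsilon\big(|v-v'|+h^{-1}\min\{h,|x-x'|\}\big).
\]
Moreover $\phi(t_0,x_0,v)=1$, and $\phi(t_0+h,\cdot)$ vanishes outside $S_h$. So for $h\leq1/k$ identity \eqref{integrated} yields
\[
\mu_{t_0+h}(S_h)\geq\rho_{t_0}(\{x_0\})-C_\epsilon\int_{t_0}^{t_0+h}D[\mu_t]\dd t-\frac{C_\epsilon}{h}\int_{t_0}^{t_0+h}G_{1/k}(t)\dd t.
\]
Letting $h\to0$ and then $k\to\infty$, we obtain \MPs. By \eqref{DD} and Theorem \ref{main1}, $\mu$ is monokinetic.

Now test \eqref{weakkin} with $\xi(t,x)$ and with $v\cdot\phi(t,x)$, and substitute $v=u(t,x)$. This gives the two identities of Definition \ref{defeul}, with $u_0=u(0,\cdot)$. If $\mu_0$ is monokinetic, the same substitution in \eqref{energy} shows that $(\rho,u)$ is dissipative.
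\end{proof}

\section{Compactness of empirical measures}\label{sec:comp}

The bound on the time variation below is taken from \cite[Section 4]{FP}. Combined with Helly's theorem it gives convergence at every time, so that products converge with no further argument.

\begin{prop}\label{compact}
Let $\alpha\in[1,2]$, and let $\mu^N$ be atomic solutions with $\mu^N_0\rightharpoonup\mu_0$, all $\mu_0^N$ being supported in one compact set. Along a subsequence, $\mu^N_t\rightharpoonup\mu_t$ for every $t\in[0,T]$. The limit is uniformly compactly supported, its density $\rho_t$ and momentum $u(t,\cdot)\rho_t$ are narrowly continuous in $t$, and
\begin{align}
\int_0^tD[\mu_s]\dd s&\leq E[\mu_0]-E[\mu_t]&&\text{for all }t,\label{limenergy}\\
\int_\Delta|v-v'|^2\dd[\mu_t\otimes\mu_t]&=0&&\text{for a.a.\ }t.\label{diag}
\end{align}
\end{prop}

\begin{proof}
The maximal speed does not increase, so all $\mu^N_t$ are supported in one compact set $K$, on which $|v|\leq M$. By \eqref{energy}, $\int_0^TD[\mu^N_t]\dd t\leq M^2$. Since $|x-x'|^{2-\alpha}$ is bounded on $K\times K$, the Cauchy-Schwarz inequality gives, for any probability measure $\eta$ on $K$,
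\begin{equation}\label{CSineq}
\int_{\R^{4d}\setminus\Delta}\frac{|v-v'|}{|x-x'|^{\alpha-1}}\dd[\eta\otimes\eta]\lesssim D[\eta]^{1/2}.
\end{equation}
Let $\phi(x,v)$ be a monomial. By \eqref{integrated} and \eqref{CSineq}, the derivative of $t\mapsto\int\phi\dd\mu^N_t$ is bounded by $C_\phi(1+D[\mu^N_t])$. These functions thus have uniformly bounded variation. By Helly's selection theorem and a diagonal argument, along a subsequence they converge at every $t$ and for every monomial. Polynomials are dense in $C(K)$, so $\mu^N_t\rightharpoonup\mu_t$ for some $\mu_t\in\mathcal P(K)$. Hence also $\mu^N_t\otimes\mu^N_t\rightharpoonup\mu_t\otimes\mu_t$.

If $\phi$ has degree at most one in $v$, the bound on the derivative improves to $C_\phi(1+D[\mu^N_t]^{1/2})$. Then $t\mapsto\int\phi\dd\mu_t$ is $\frac12$-H\"older, which gives the continuity of the density and the momentum.

Particles do not collide, so $v=v'$ on $\Delta$ almost everywhere with respect to $\mu^N_s\otimes\mu^N_s$. Therefore \eqref{energy} implies, for every $r>0$,
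\[
\int_0^t\!\!\int_{\R^{4d}}\frac{|v-v'|^2}{(|x-x'|+r)^\alpha}\dd[\mu^N_s\otimes\mu^N_s]\dd s\leq E[\mu^N_0]-E[\mu^N_t].
\]
The integrand is continuous, so the same inequality holds for $\mu$. As $r\to0$, monotone convergence gives \eqref{limenergy} off the diagonal and \eqref{diag} on it.
\end{proof}

\section{The macroscopic limit}\label{sec:mf}

\begin{proof}[Proof of Theorem \ref{main3}]
Let $\mu_0=\delta_{u_0(x)}(v)\otimes\rho_0(x)$. By the law of large numbers, $\mu_0$ is a narrow limit of empirical measures of $N$ points in its support. Moving each position by at most $1/N$, we make the positions distinct. Theorem \ref{particles} provides atomic solutions $\mu^N$ with these data, and Proposition \ref{compact} provides a limit $\mu$.

\step{1}{Monokineticity.}
By \eqref{diag}, for a.a.\ $t$ the measure $\sigma_{t,x}$ is a Dirac mass at every atom of $\rho_t$. By \eqref{DD} and \eqref{limenergy}, Theorem \ref{main1}(i) covers the remaining points. So $\mu$ is monokinetic, and \eqref{limenergy} is the energy inequality of Definition \ref{defeul}. For test functions independent of $v$, identities \eqref{weakkin} and \eqref{integrated} have no singular term and pass to the limit. This is the continuity equation.

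\step{2}{The defect in the momentum equation.}
For a $C^1$ vector field $\phi(t,x)$ vanishing near $t=T$, put
\[
\mathcal L(\phi):=\int v\cdot\phi(0,x)\dd\mu_0+\int_0^T\!\!\int v\cdot\big(\partial_t\phi+(v\cdot\nabla)\phi\big)\dd\mu_t\dd t,\qquad
\mathcal R(\phi):=\mathcal L(\phi)-\int_0^T\A[\mu_t](\phi)\dd t.
\]
The last integral converges absolutely, by \eqref{limenergy} and \eqref{CSineq}. It remains to prove that $\mathcal R=0$.

The equation for $\mu^N$ gives $\mathcal L(\phi)=\lim_N\int_0^T\A[\mu^N_t](\phi)\dd t$. As in \cite[Section 5.2]{FP}, we split the integrand into a far and a near part, using the weights $1-\chi_r$ and $\chi_r:=\chi((x-x')/r)$. The far part is continuous, so its integral tends to $\int_0^T\A[\mu_t](\phi)\dd t$ as $N\to\infty$ and then $r\to0$. In the near part we use
\[
|\phi-\phi'|\leq\Lambda\,|x-x'|,\qquad\Lambda(t,x,x'):=\int_0^1\big|\nabla\phi(t,x'+s(x-x'))\big|\dd s.
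\]
The Cauchy-Schwarz inequality, the bound $\int_0^TD[\mu^N_t]\dd t\leq M^2$ and the continuity of $\chi_r\Lambda^2$ then give
\[
|\mathcal R(\phi)|^2\leq M^2\limsup_{r\to0}\ r^{2-\alpha}\int_0^T\!\!\int\chi_r\Lambda^2\dd[\rho_t\otimes\rho_t]\dd t.
\]
If $\alpha<2$, the right-hand side is zero and the proof is complete. If $\alpha=2$, it equals
\[
M^2\int_0^T\!\!\int|\nabla\phi|^2\,a\dd\rho_t\dd t,\qquad a(t,x):=\rho_t(\{x\}).
\]
By the Riesz representation theorem, there is then a matrix field $P\in L^2(a\dd\rho_t\dd t)$ such that
\begin{equation}\label{stress}
\mathcal R(\phi)=\int_0^T\!\!\int(P:\nabla\phi)\,a\dd\rho_t\dd t\qquad\text{for all }\phi.
\end{equation}

\step{3}{The defect vanishes for $\alpha=2$.}
Let $b_r(z):=z\,\chi(z/r)$ and $w_r(t,x):=\int b_r(x-x')\dd\rho_t(x')$, so that $|w_r|\leq r$. The Jacobian matrix $\nabla b_r(z)$ is bounded uniformly in $r$, equals the identity $I$ at $z=0$, and vanishes for $|z|>r$. By the continuity equation and the narrow continuity of the density and the momentum, $w_r$ is of class $C^1$. As $r\to0$ we have, pointwise and boundedly for $|v|\leq M$,
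\begin{align*}
\nabla w_r&=\int\nabla b_r(x-x')\dd\rho_t(x')\longrightarrow a(t,x)\,I,\\
(\partial_t+v\cdot\nabla)w_r&=\int\nabla b_r(x-x')(v-v')\dd\mu_t(x',v')\longrightarrow\int_{\{x'=x\}}(v-v')\dd\mu_t(x',v').
\end{align*}
By \eqref{diag}, the last limit is zero for a.a.\ $t$ and $\mu_t$-a.a.\ $(x,v)$.

Take a matrix field $\Theta\in C_c^\infty((0,T)\times\R^d;\R^{d\times d})$ and set $\phi_r:=\Theta w_r$. The second limit above and the bound $|w_r|\leq r$ show that $\mathcal L(\phi_r)\to0$. The fields $\phi_r$ tend to zero uniformly and are uniformly Lipschitz in $x$. Hence $\int_0^T\A[\mu_t](\phi_r)\dd t\to0$ by dominated convergence, with \eqref{CSineq} supplying the majorant. Thus $\mathcal R(\phi_r)\to0$.

On the other hand, $\nabla\phi_r\to a\Theta$ pointwise and boundedly, so \eqref{stress} yields
\[
\int_0^T\!\!\int(P:\Theta)\,a^2\dd\rho_t\dd t=0.
\]
As $\Theta$ is arbitrary, $aP=0$ almost everywhere with respect to $\dd\rho_t\dd t$. By \eqref{stress}, $\mathcal R=0$.
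\end{proof}

\begin{thebibliography}{99}
\footnotesize

\bibitem{Bony} J.-M. Bony, Solutions globales born\'ees pour les mod\`eles discrets de l'\'equation de Boltzmann, en dimension 1 d'espace, \emph{Journ\'ees \'Equations aux d\'eriv\'ees partielles} (1987), Exp.\ XVI.

\bibitem{CCMP} J. A. Carrillo, Y.-P. Choi, P. B. Mucha and J. Peszek, Sharp conditions to avoid collisions in singular Cucker-Smale interactions, \emph{Nonlinear Anal. Real World Appl.} 37 (2017), 317--328.

\bibitem{CFP} Y.-P. Choi, M. Fabisiak and J. Peszek, Alignment with nonlinear velocity couplings: collision-avoidance and micro-to-macro mean-field limits, arXiv:2409.10501 (2024).

\bibitem{CKSTT} J. Colliander, M. Keel, G. Staffilani, H. Takaoka and T. Tao, Global existence and scattering for rough solutions of a nonlinear Schr\"odinger equation on $\R^3$, \emph{Comm. Pure Appl. Math.} 57 (2004), 987--1014.

\bibitem{CS} F. Cucker and S. Smale, Emergent behavior in flocks, \emph{IEEE Trans. Automat. Control} 52 (2007), 852--862.

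\bibitem{FP} M. Fabisiak and J. Peszek, Inevitable monokineticity of strongly singular alignment, arXiv:2211.01448 (2022).

\bibitem{FK} A. Figalli and M.-J. Kang, A rigorous derivation from the kinetic Cucker-Smale model to the pressureless Euler system with nonlocal alignment, \emph{Anal. PDE} 12 (2019), 843--866.

\bibitem{HL} S.-Y. Ha and J.-G. Liu, A simple proof of the Cucker-Smale flocking dynamics and mean-field limit, \emph{Commun. Math. Sci.} 7 (2009), 297--325.

\bibitem{JR} P.-E. Jabin and T. Rey, Hydrodynamic limit of granular gases to pressureless Euler in dimension 1, \emph{Quart. Appl. Math.} 75 (2017), 155--179; arXiv:1602.09103.

\bibitem{Mat} P. Mattila, \emph{Geometry of Sets and Measures in Euclidean Spaces}, Cambridge University Press, 1995.

\bibitem{MP} P. B. Mucha and J. Peszek, The Cucker-Smale equation: singular communication weight, measure-valued solutions and weak-atomic uniqueness, \emph{Arch. Ration. Mech. Anal.} 227 (2018), 273--308.

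\bibitem{Pou} F. Poupaud, Diagonal defect measures, adhesion dynamics and Euler equation, \emph{Methods Appl. Anal.} 9 (2002), 533--561.

\bibitem{Y} W. H. Young, On the distinction of right and left at points of discontinuity, \emph{Quart. J. Math.} 39 (1908), 67--83.

\end{thebibliography}

\end{document}
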